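\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\aff}{\operatorname{aff}}

\begin{document}

\title{Twisted Tropical Theta Functions and Stereohedra of Non-Dirichlet Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $d\geq 3$ we construct a tile-transitive face-to-face tiling of $\R^{d}$
by convex polytopes which is not combinatorially equivalent to the Dirichlet tiling
of any crystallographic orbit.
For every $d\geq 62$ we construct such a tiling whose tile is not combinatorially
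equivalent to any Dirichlet stereohedron.
\end{abstract}

\section{Introduction}

A stereohedron is a convex polytope whose images under a crystallographic group
fill the space face-to-face.
The classification of stereohedra belongs to the circle of questions around
Hilbert's eighteenth problem; see the survey of Gr\"unbaum-Shephard \cite{GS}.
The standard examples are the Voronoi regions of the points of an orbit.
They are called Dirichlet stereohedra, or plesiohedra,
and the tilings which they form are called Dirichlet tilings.

In the plane these examples exhaust all combinatorial possibilities.
There are eleven combinatorial types of tile-transitive tilings by convex polygons,
and each of them contains a Dirichlet tiling; see Delone-Dolbilin-Shtogrin \cite{DDS}.
For groups of translations, Voronoi's conjecture predicts the same in every dimension,
even up to affine equivalence.
It was proved by Voronoi \cite{V} for primitive tilings, by Erdahl \cite{Er} for zonotopes,
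by Delone \cite{D1} in dimension four and by Garber \cite{G} in dimension five.

It is a basic problem in the theory of stereohedra whether the Dirichlet construction gives
every combinatorial type for arbitrary groups. The problem has two forms.
\begin{itemize}
\item[(A)] Is every tile-transitive face-to-face tiling by convex polytopes
combinatorially equivalent to a Dirichlet tiling?
\item[(B)] Is every stereohedron combinatorially equivalent, as a polytope,
to a Dirichlet stereohedron?
\end{itemize}
A positive answer would be useful, since much more is known in the Dirichlet case.
For instance, Delone's bound \cite{D2} for the number of facets of a stereohedron
in $\R^{3}$ is $390$, whereas the work of Bochi\c{s}, Sabariego and Santos,
completed in \cite{SS4}, gives $92$ for Dirichlet stereohedra.
Sabariego-Santos \cite{SS3} remark that Dirichlet stereohedra appear to attain as many
facets as general ones, and that no proof of this is available.
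We know of no earlier counterexample to (A) or (B) in any dimension.

It is easy to distort a Dirichlet tiling so that it is no longer a Dirichlet tiling.
The difficulty is to make the distortion visible in the face poset, because a competitor
may use another metric, another orbit and another group.
In (B) it may even glue the facets in another way.

We answer both questions in the negative.

\begin{thm}[Theorem \ref{tiling}]\label{THM1}
For every $d\geq 3$ there is a face-to-face tiling of $\R^{d}$ by convex polytopes,
on whose tiles a crystallographic group acts simply transitively,
which is not combinatorially equivalent to any Dirichlet tiling.
\end{thm}

Thus (A) holds if and only if $d\leq 2$.
The three-dimensional tile is written out in Example \ref{exm3}.

\begin{thm}[Theorem \ref{polytope}]\label{THM2}
For every $d\geq 62$ there is a $d$-dimensional stereohedron
which is not combinatorially equivalent to any Dirichlet stereohedron.
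\end{thm}

We do not decide (B) for $3\leq d\leq 61$.
Our groups contain reflections, so the results have no bearing on Voronoi's conjecture itself.

Both theorems come from one convex piecewise-linear function.
A Dirichlet tiling consists of the domains of linearity of a convex function which changes by
an affine function under each element of the group.
For lattices this is Voronoi's generatrix \cite{V}, or the tropical theta function of
Mikhalkin-Zharkov \cite{MZ}.
We use instead a function which is \emph{multiplied by $3$} under a screw motion.
Its domains of linearity are still congruent.
We cut them by a prism and reflect in the walls of the prism.
Dirichlet stereohedra inside such prisms were studied by Bochi\c{s}-Santos \cite{BS}.
The multiplier separates two constants which are always equal in a Dirichlet tiling,
and the prism is chosen so that its edges detect the difference.

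\section{Tilings}

A {\it tiling} of $\R^{d}$ is a locally finite covering by convex $d$-polytopes, called tiles,
such that any two tiles meet in a common proper face, possibly empty.
Two tilings, or two polytopes, are {\it combinatorially equivalent}
if their posets of faces are isomorphic.
We write $\Aut (\T)$ for the automorphism group of the poset of faces of a tiling $\T$.
A {\it ridge} is a face of codimension two.

\begin{dfn}
A {\it crystallographic group} is a discrete cocompact group of isometries of $\R^{d}$.
If such a group acts transitively on the tiles of a tiling, the tiles are called
{\it stereohedra}.

Let $\Gamma$ be a crystallographic group and let $p\in\R^{d}$.
The points of $\Gamma p$ are called {\it sites}.
The {\it Dirichlet tiling} of $\Gamma p$ has one tile for each site,
namely the set of points to which no other site is nearer.
Its tiles are called {\it Dirichlet stereohedra}.
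\end{dfn}

The {\it mirrors} of a group are the fixed hyperplanes of its reflections.
The closures of the components of their complement are the {\it chambers}.
A {\it Coxeter polytope} is a convex polytope whose dihedral angles have the form $\pi/k$ with $k\in\Z$.
We use three classical facts; see \cite{Bi} for the first and \cite[Chapter V, \S 3]{Bo}, \cite[Chapter 6]{Da} for the others.
\begin{itemize}
\item[(F1)] Every isomorphism between two crystallographic groups of $\R^{d}$
is the conjugation by an affine map.
\item[(F2)] The outer normals of two distinct facets of a chamber of a crystallographic group
have non-positive inner product.
\item[(F3)] The reflections in the facets of a Coxeter polytope $\Delta$ generate
a crystallographic group $W$. The polytopes $w\Delta$, $w\in W$, are distinct, they are the chambers of $W$,
and they form a tiling. Each $w$ fixes $\Delta\cap w\Delta$ pointwise.
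\end{itemize}

\begin{lem}\label{flag}
An element of $\Aut(\T)$ which fixes a tile and each of its facets is the identity.
\end{lem}
\begin{proof}
It fixes all faces of this tile. Hence it fixes each adjacent tile together with a complete flag
of faces of that tile, and so it fixes all faces of the adjacent tile.
Any two tiles are joined by a chain of adjacent tiles.
\end{proof}

\begin{lem}[cf.\ Rankin \cite{R}]\label{obtuse}
A family of non-zero vectors in $\R^{n}$ with pairwise non-positive inner products
has at most $2n$ members. If it has $2n$ members, they are positive multiples of
$\pm e_{1},\ldots,\pm e_{n}$ for an orthonormal basis $e_{1},\ldots ,e_{n}$.
\end{lem}
\begin{proof}
Choose a member $e$ and project the others to $e^{\perp}$.
The projections again have non-positive inner products, and at most one of them is zero.
This gives the bound by induction. In the case of equality one member is a negative multiple of $e$,
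so the remaining members lie in $e^{\perp}$, and the induction applies again.
\end{proof}

The next lemma is the metric property of Dirichlet tilings which our examples violate.
Note that its right-hand side is unchanged when $c$ is replaced by $b-c$.

\begin{lem}\label{bisector}
Give $\R\times\R^{d-1}$ an inner product of the form $xx'+\langle y,y'\rangle$,
and let $S$ be a linear isometry of the second factor.
Suppose that a Dirichlet tiling has sites
\[ p=(x_{0},y_{0}),\quad p'=(x_{0}+b,y_{0}),\quad p''=(x_{0}+c,Sy_{0}),\qquad b\neq 0. \]
Then every common point $(x,y)$ of the tiles of $p$ and $p'$ satisfies
\[ 2\langle y-S^{-1}y,\,y_{0}\rangle\geq c(b-c), \]
with equality if and only if it also lies in the tile of $p''$.
\end{lem}
\begin{proof}
We have $x=x_{0}+b/2$. Therefore
\[ |(x,y)-p''|^{2}-|(x,y)-p|^{2}=2\langle y,\,y_{0}-Sy_{0}\rangle-c(b-c). \qedhere \]
\end{proof}

\section{Twisted theta functions}
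This section contains the construction which is common to both theorems.

\subsection{The domains of linearity}
We write points of $\R^{3}$ as $a=(\xi,\eta,\zeta)$ and set
\[ J(\xi,\eta,\zeta):=(-\eta,\xi,-\zeta),\qquad h(a):=\tfrac{1}{2}(\xi+\eta+\zeta),\qquad
t_{k}:=h-h\circ J^{-k}. \]
Since $J^{4}=1$, the function $t_{k}$ depends only on $k$ modulo $4$. We have
\[ t_{0}=0,\qquad t_{1}=\xi+\zeta,\qquad t_{2}=\xi+\eta,\qquad t_{3}=\eta+\zeta . \]

\begin{dfn}
The {\it twisted theta function} on $\R\times\R^{3}$ is
\[ \Theta(x,a):=\max_{i\in\Z}f_{i}(x,a),\qquad f_{i}(x,a):=3^{i}\left(x-20i+h(J^{-i}a)\right). \]
We denote the set $\{\Theta=f_{i}\}$ by $C_{i}$.
\end{dfn}

On a compact set, $f_{i}$ tends uniformly to $-\infty$ as $i\to\infty$, and it tends uniformly
to $0$ through positive values as $i\to-\infty$.
Thus $\Theta$ is locally the maximum of finitely many $f_{i}$.
We have $f_{i+1}(x+20,Ja)=3f_{i}(x,a)$. Hence
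\[ \Theta(x+20,Ja)=3\,\Theta(x,a), \]
and the map $(x,a)\mapsto(x+20,Ja)$ carries $C_{i}$ onto $C_{i+1}$.

We use $X:=x+h(a)$ and $t_{1},t_{2},t_{3}$ as coordinates on $\R\times\R^{3}$, and we set
\[ \psi_{k}(X):=(1-3^{-k})X-20k,\qquad a_{i}:=J^{i}(24,8,10). \]
In any product $\R\times\R^{n}$, we say that a point lies {\it over} its second component.

\begin{prop}\label{cell}
The set $C_{0}$ is the polyhedron
\[ 1\leq X\leq 81,\qquad t_{k}\geq\max\{\psi_{k}(X),\psi_{k-4}(X)\}\quad(k=1,2,3). \]
It has the following properties.
\begin{itemize}
\item[(1)] It is disjoint from $C_{k}$ for $|k|>4$.
Its facets are the eight sets $E_{k}:=C_{0}\cap C_{k}$ with $1\leq|k|\leq4$.
\item[(2)] It has five vertices $z_{0},\ldots,z_{4}$, and every non-empty face contains one of them.
The vertex $z_{i}$ lies over $a_{i}$. It belongs to $E_{k}$ if and only if $i-4\leq k\leq i$.
\item[(3)] Each of $E_{4}$ and $E_{-4}$ projects bijectively onto
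\[ \{a\in\R^{3}\mid t_{1}\geq34,\ t_{2}\geq32,\ t_{3}\geq18\}. \]
For $k=1,2,3$, the faces $E_{4}\cap E_{k}$ and $E_{-4}\cap E_{k-4}$
are given by equality in the $k$th of these inequalities.
\end{itemize}
\end{prop}
\begin{proof}
We have $f_{0}=X$ and $f_{k}=3^{k}(X-20k-t_{k})$.
Thus $f_{0}\geq f_{k}$ is equivalent to $t_{k}\geq\psi_{k}(X)$. Moreover
\begin{equation}\label{psi}
\psi_{k}(X)-\psi_{k-4}(X)=80\,(3^{-k}X-1).
\end{equation}
Since $\psi_{0}=0$, the inequalities for $k=\pm4$ say that $1\leq X\leq81$.
In this range (\ref{psi}) gives $\psi_{k}<\psi_{k-4}$ for $k>4$ and $\psi_{k}<\psi_{k+4}$ for $k<-4$.
Hence the inequalities with $|k|\leq4$ imply the others strictly.

For $k=1,2,3$, the function $\max\{\psi_{k},\psi_{k-4}\}$ equals $\psi_{k-4}$ for $X\leq3^{k}$
and $\psi_{k}$ for $X\geq3^{k}$.
This proves (1). It also shows that the vertices are the points $z_{i}$ at which $X=3^{i}$, $0\leq i\leq 4$,
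and $t_{1},t_{2},t_{3}$ take their least values, and it gives the stated incidences.
Every non-empty face has a vertex because $C_{0}$ contains no line.

For $k=1,2,3$, the number $\psi_{k}(81)=\psi_{k-4}(1)$ is $34$, $32$, $18$ respectively.
This proves (3) and shows that $z_{0}$ lies over $a_{0}$.
Finally $\{z_{i}\}=C_{i-4}\cap\cdots\cap C_{i}$, so the map $(x,a)\mapsto(x+20,Ja)$ takes $z_{i}$ to $z_{i+1}$.
Hence $z_{i}$ lies over $a_{i}$.
\end{proof}

\begin{exm}\label{point}
The point with $X=18$ and $a=(-8,-16,0)$ has $(t_{1},t_{2},t_{3})=(-8,-24,-16)$.
These are the values of $\psi_{1},\psi_{2},\psi_{-1}$ at $18$.
Thus this point lies in $C_{-1}\cap C_{0}\cap C_{1}\cap C_{2}$.
\end{exm}

\begin{rmk}
The untwisted analogue of $\Theta$ is $\max_{i}\{ix-10i^{2}+h(J^{-i}a)\}$.
For this function the constants in Proposition \ref{cell} (3) are $30,40,30$.
Our counterexamples rest on the fact that the first and the third constants differ for $\Theta$.
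\end{rmk}

\subsection{The associated tiling}

\begin{dfn}
A {\it datum} in dimension $d$ is a triple $(\Delta,R,\mu)$, where
\begin{itemize}
\item $\Delta\subset\R^{d-1}$ is a Coxeter polytope;
\item $R$ is a linear isometry of $\R^{d-1}$ with $R^{4}=1$ and $R\Delta=\Delta$;
\item $\mu\colon\R^{d-1}\to\R^{3}$ is a linear map with $\mu R=J\mu$.
\end{itemize}
For a datum we set
\[ K_{i}:=\{(x,y)\in\R\times\Delta\mid(x,\mu(y))\in C_{i}\},\qquad g(x,y):=(x+20,Ry). \]
The reflection group $W$ of $\Delta$ acts on $\R\times\R^{d-1}$ through the second factor.
We call its chambers $\R\times w\Delta$ the {\it columns}.
We denote by $\Gamma$ the group generated by $W$ and $g$,
and by $\T$ the family $\{wK_{i}\mid w\in W,\ i\in\Z\}$.
\end{dfn}

\begin{prop}\label{construct}
The family $\T$ is a tiling, and $\Gamma$ is a crystallographic group which acts simply
transitively on its tiles. In particular $K_{0}$ is a stereohedron.
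\end{prop}
\begin{proof}
The $K_{i}$ form a locally finite covering of $\R\times\Delta$, and $gK_{i}=K_{i+1}$.
So they have interior points, and they are polytopes by Proposition \ref{cell}.
For $i\neq j$, the affine function $(f_{i}-f_{j})(x,\mu(y))$ is non-constant,
non-negative on $K_{i}$ and non-positive on $K_{j}$.
Its zero set in either polytope is $K_{i}\cap K_{j}$, which is therefore a common proper face.
For $w\in W$, (F3) gives
\[ K_{i}\cap wK_{j}=K_{i}\cap K_{j}\cap\left(\R\times(\Delta\cap w\Delta)\right). \]
This is a face of $K_{i}$ and of $K_{j}$ which is fixed pointwise by $w$, so it is a face of $wK_{j}$.
Thus $\T$ is a tiling.

The isometry $g$ normalizes $W$, and $g^{4}$ is the translation by $(80,0)$.
Hence $\Gamma$ is crystallographic, and each of its elements is uniquely of the form $wg^{i}$.
\end{proof}

\section{Tilings of non-Dirichlet type}
In this section we prove Theorem \ref{THM1}.

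\subsection{The choice of the datum}
Let $\rho$ be the rotation $(\xi,\eta)\mapsto(-\eta,\xi)$ of $\R^{2}$. We set
\[ v_{0}:=(35,25)\ \text{ if }d=3,\qquad v_{0}:=(34,24)\ \text{ if }d\geq4, \]
and we let $\square$ be the square with the vertices $v_{j}:=\rho^{j}v_{0}$.

For $d=3$ we take $\Delta:=\square$, $R:=\rho$ and $\mu(\xi,\eta):=(\xi,\eta,0)$,
and we set $P:=v_{0}$, $Q:=v_{3}$.

For $d\geq4$ we put $m:=d-3$ and use the Coxeter simplex
\[ \Sigma:=\{s\in\R^{m}\mid1\geq s_{1}\geq\cdots\geq s_{m}\geq-1\}. \]
Its Coxeter diagram is a path with $m+1$ nodes.
The only non-trivial automorphism of this diagram is induced by $\iota(s):=(-s_{m},\ldots,-s_{1})$.
We take
\[ \Delta:=\square\times\Sigma,\qquad R:=\rho\times\iota,\qquad
\mu(\xi,\eta,s):=\left(\xi,\eta,\frac{s_{1}+\cdots+s_{m}}{m}\right), \]
and we set $P:=(v_{0},1,\ldots,1)$, $Q:=(v_{3},1,\ldots,1)$.

In both cases $PQ$ is an edge of $\Delta$. Since $v_{0}-v_{1}=v_{3}-v_{2}$ and $\iota=\iota^{-1}$, we have
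\begin{equation}\label{PQ}
P-RP=Q-R^{-1}Q.
\end{equation}

\begin{exm}\label{exm3}
For $d=3$ the group $\Gamma$ has the type $I4_{1}md$.
With $X=x+\frac{1}{2}(\xi+\eta)$, the tile $K_{0}$ is the set of $(x,\xi,\eta)\in\R^{3}$ such that
\begin{gather*}
1\leq X\leq81,\qquad|6\xi-\eta|\leq185,\qquad|\xi+6\eta|\leq185,\\
\xi\geq\max\{\tfrac{2}{3}X-20,\ 60-26X\},\\
\xi+\eta\geq\max\{\tfrac{8}{9}X-40,\ 40-8X\},\\
\eta\geq\max\{\tfrac{26}{27}X-60,\ 20-2X\}.
\end{gather*}
\end{exm}

We regard $t_{1},t_{2},t_{3}$ and $\zeta$ as functions on $\Delta$ by means of $\mu$.

\begin{lem}\label{local}
The following statements hold.
\begin{itemize}
\item[(1)] The face $K_{0}\cap K_{4}$ projects bijectively onto $\{y\in\Delta\mid t_{1}\geq34\}$.
It meets $K_{1}$ exactly over $\{t_{1}=34\}$, and it meets no $K_{i}$ with $i\neq0,1,4$.
\item[(2)] The only vertex of $\Delta$ with $t_{1}>34$ is $P$, and $t_{1}(Q)<34$.
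\item[(3)] The tiles $K_{i}$ and $K_{j}$ meet if and only if $|i-j|\leq4$.
\end{itemize}
\end{lem}
\begin{proof}
Evaluation at the vertices gives $6t_{1}-t_{3}=6\xi-\eta+5\zeta\leq185$ on $\Delta$.
So $t_{1}\geq34$ implies $t_{3}\geq19$ and $t_{2}=t_{1}+t_{3}-2\zeta\geq51$.
Now (1) follows from Proposition \ref{cell} (1) and (3).
Evaluation at the vertices also gives (2); we have $t_{1}(P)=35$ and $t_{1}(Q)=25$.
By (1) and (2) the set $K_{0}\cap K_{1}\cap K_{4}$ is not empty, which settles the differences $1,3,4$ in (3).
The difference $2$ occurs by Example \ref{point}, since $(-8,-16,0)\in\mu(\Delta)$.
Larger differences are excluded by Proposition \ref{cell} (1).
\end{proof}

In particular $K_{0}\cap K_{1}\cap K_{4}$ is a ridge which meets the interior of $\R\times\Delta$
and lies in exactly three tiles. Hence any two of $K_{0},K_{1},K_{4}$ share a facet.

\subsection{Combinatorial automorphisms}

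\begin{prop}\label{aut}
We have $\Aut(\T)=\Gamma$.
\end{prop}
\begin{proof}
It suffices to show that an automorphism $\alpha$ which fixes $K_{0}$ is the identity.

First, $\alpha$ preserves the partition of the tiles into columns.
Indeed, a ridge in a mirror of $W$ lies in an even number of tiles, because the reflection
permutes these tiles freely. The tiles around any other ridge belong to a single column.
The ridges $K_{i}\cap K_{i+1}\cap K_{i+4}$ lie in three tiles each.
Hence the columns are the classes of the equivalence relation generated by
sharing a ridge which lies in an odd number of tiles.

Therefore $\alpha$ permutes the $K_{i}$.
By Lemma \ref{local} (3), for $1\leq k\leq4$ exactly $7-k$ other tiles of the column meet
both $K_{i}$ and $K_{i+k}$.
So $\alpha$ preserves consecutive pairs, and $\alpha(K_{i})=K_{\varepsilon i}$ for a fixed sign $\varepsilon$.
The face $K_{0}\cap K_{1}\cap K_{4}$ is not empty, whereas
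\[ K_{0}\cap K_{-1}\cap K_{-4}=g^{-4}(K_{4}\cap K_{3}\cap K_{0})=\emptyset. \]
Thus $\alpha$ fixes every $K_{i}$.

Next, the facets of $\Delta$ correspond to the columns adjacent to $\R\times\Delta$.
A face of $K_{i}$ lies over a given facet if and only if it is also a face of a tile of the corresponding column.
So $\alpha$ permutes the facets of $\Delta$ and preserves the sets of facets which have a common point.
In this way it induces a combinatorial automorphism $\overline{\alpha}$ of $\Delta$.
It preserves dihedral angles, because the angle at a ridge $G$ of $\Delta$ is $\pi/k$
when $2k$ columns contain $\R\times G$.

By Lemma \ref{local}, $R^{j}P$ is the only vertex of $\Delta$ over which $K_{j}\cap K_{j+4}$
has a vertex outside $K_{j+1}$. Hence $\overline{\alpha}$ fixes the four points $R^{j}P$.
For $d=3$ these are all the vertices of $\Delta$.
For $d=4$ they are pairwise non-adjacent vertices of a combinatorial cube, and each remaining vertex is
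determined by its neighbors among them.
For $d\geq5$ the diagram of $\Sigma$ is the only component of the Coxeter diagram of $\Delta$ with more than two nodes.
So $\overline{\alpha}$ is the product of a symmetry of $\square$ with $1$ or $\iota$,
and both factors are trivial since the $R^{j}P$ are fixed.
In each case $\overline{\alpha}$ is the identity.

Every facet of $K_{0}$ is its intersection with some $K_{i}$ or with a facet of $\R\times\Delta$.
Thus $\alpha$ fixes all of them, and Lemma \ref{flag} applies.
\end{proof}

\begin{thm}\label{tiling}
For every $d\geq3$, the tiling $\T$ of this section is not combinatorially equivalent
to any Dirichlet tiling.
\end{thm}
\begin{proof}
Suppose that $\varphi\colon\T\to\T'$ is an equivalence with the Dirichlet tiling of an orbit of
a crystallographic group $\Gamma'$.
The group $\Gamma'$ embeds in $\Aut(\T')$ and is transitive on the tiles.
By Proposition \ref{aut}, the group $\Aut(\T')=\varphi\Gamma\varphi^{-1}$ is simply transitive on the tiles.
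Hence $\Gamma'=\varphi\Gamma\varphi^{-1}$.

By (F1) we may transport $\T'$ by an affine map so that $\Gamma'=\Gamma$ and $\varphi$ is $\Gamma$-equivariant.
Then $\T'$ is a Dirichlet tiling with respect to some $\Gamma$-invariant inner product.
Invariance under $W$ makes the factors $\R$ and $\R^{d-1}$ orthogonal.
After rescaling, the inner product is $xx'+\langle y,y'\rangle$, and $R$ preserves $\langle\ ,\ \rangle$.
We put $K_{i}':=\varphi(K_{i})$. If the site of $K_{0}'$ is $(x_{0},y_{0})$,
then the site of $K_{i}'$ is $(x_{0}+20i,R^{i}y_{0})$.

No reflection in $W$ fixes a tile of either tiling, so every tile lies in a column.
Hence a face of either tiling lies in the mirror of a reflection in $W$ if and only if
this reflection maps the face to itself.
Consequently a face of $\T$ and its image under $\varphi$ lie in the same mirrors.
The facets $K_{i}'\cap K_{i+1}'$ therefore lie in no mirror, and all the $K_{i}'$ lie in one column.
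Over each vertex of $\Delta$ there is a vertex of some $K_{i}$, and so there is a vertex of $K_{i}'$.
Thus this column is $\R\times\Delta$.

We consider the linear functions
\[ U(y):=2\langle y-R^{-1}y,\,y_{0}\rangle,\qquad V(y):=2\langle y-Ry,\,y_{0}\rangle, \]
and apply Lemma \ref{bisector} with $b=80$ and $(c,S)=(20,R),\ (60,R^{3})$.
On $K_{0}'\cap K_{4}'$ we get $U\geq1200$ and $V\geq1200$,
with equality exactly on $K_{1}'$ and on $K_{3}'$ respectively.

By Lemma \ref{local}, the face $K_{0}\cap K_{4}$ has a vertex over $P$ which lies in neither $K_{1}$ nor $K_{3}$.
Its image under $\varphi$ also lies over $P$, so $U(P)>1200$ and $V(P)>1200$.
By (\ref{PQ}) we have $U(Q)=V(P)$. Hence $U>1200$ on the whole edge $PQ$.
On the other hand, Lemma \ref{local} shows that $K_{0}\cap K_{1}\cap K_{4}$ has a vertex over $PQ$.
Its image under $\varphi$ gives a point of $PQ$ at which $U=1200$. This is a contradiction.
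\end{proof}

\section{Stereohedra of non-Dirichlet type}
In this section we prove Theorem \ref{THM2}.
We choose a datum for which the faces of a single tile remember the map $\mu$.

Let $d\geq62$. We can write
\[ d-1=2q+r,\qquad q\in\{21,22\},\quad r\geq19,\quad r\equiv0\text{ or }3\pmod4. \]
For a vector $u$ of any length we put $\sigma(u):=\sum_{j}ju_{j}$.
On $\R^{d-1}=\R^{q}\times\R^{q}\times\R^{r}$ we take the datum
\begin{gather*}
\Delta:=[-1,1]^{d-1},\qquad R(u,v,w):=(-v,u,-w),\\
\mu(u,v,w):=(8\sigma(u),\,8\sigma(v),\,5\sigma(w)).
\end{gather*}
We write $K$ for the stereohedron $K_{0}$.

\subsection{Vertices of the cube in the fibers of $\mu$}

\begin{lem}\label{knapsack}
Let $n$ and $s$ be integers such that $m:=\lceil n/2\rceil$ satisfies $m\geq|s|+8$ and $m\equiv s\pmod2$.
Let $G$ be the cube $[-1,1]^{n}$ or one of its facets.
Then the vertices of $G$ with $\sigma=s$ have the affine hull $\aff G\cap\{\sigma=s\}$.
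\end{lem}
\begin{proof}
The statement for two opposite facets implies the statement for the cube.
So let $G$ be a facet, on which one coordinate is fixed.

We divide $\{1,\ldots,n\}$ into $m$ blocks: the pairs $\{n-1,n\},\{n-3,n-2\},\ldots$,
and the singleton $\{1\}$ if $n$ is odd.
The block of the fixed coordinate is called {\it frozen}.
A pair $\{j,j+1\}$ is {\it split} at a vertex $u$ if $u_{j}=-u_{j+1}$, and the singleton is always regarded as split.
Every block contributes an odd number to $\sigma$, and a split block contributes $\pm1$.
This gives the following rule.
Suppose that the coordinates are prescribed on some blocks, including the frozen one, with total contribution $c$.
If at least $|s-c|$ blocks remain, then we can split all of them so that $\sigma=s$.
In particular there is a vertex of $G$ with $\sigma=s$ at which all blocks are split.

Let $\ell$ be an affine function on $G$ which vanishes at all vertices with $\sigma=s$.
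We must show that it is a multiple of $\sigma-s$.
When a block $B$ other than the frozen one is split, its contribution to $\ell$ is a constant $\kappa_{B}$
times its contribution to $\sigma$.
By the rule, there is a vertex with $\sigma=s$ at which two given such blocks are split and contribute $1$ and $-1$.
Reversing both blocks preserves $\sigma$. Hence all $\kappa_{B}$ have a common value $\kappa$.
After subtracting $\kappa(\sigma-s)$, we can write
\[ \ell=\beta+\sum_{\text{pairs }B=\{j,j+1\}}\beta_{B}\,(u_{j}+u_{j+1}). \]
Here we used that the coefficient of the fixed coordinate can be changed at the cost of the constant term.

A vertex at which all blocks are split gives $\beta=0$.
Next, give the two coordinates of the lowest pair the same sign, and split the other blocks.
The lowest pair contributes $\pm3$ or $\pm5$.
Counting the frozen block, we have $|c|\leq6$, and at least $m-2$ blocks remain.
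So the rule applies, and $\beta_{B}=0$ for the lowest pair.
Finally, give one of two consecutive pairs the signs $(1,1)$ and the other the signs $(-1,-1)$,
in an order compatible with the fixed coordinate, and split the other blocks.
The two pairs together contribute $\pm4$.
Counting the frozen block, we have $|c|\leq5$, and at least $m-3$ blocks remain.
So the rule applies, and the two pairs have the same coefficient. Hence $\ell=0$.
\end{proof}

For a face $G$ of $\Delta$ and $a\in\R^{3}$, let $Y(G,a)$ be the set of vertices $y$ of $G$ with $\mu(y)=a$.

\begin{cor}\label{span}
Let $G$ be $\Delta$ or a facet of $\Delta$, and let $a\in\{\pm8,\pm24\}^{2}\times\{\pm10\}$. Then
\[ \aff Y(G,a)=\aff G\cap\mu^{-1}(a). \]
This applies in particular to the points $a_{i}$.
\end{cor}
\begin{proof}
The set $Y(G,a)$ is a product of three sets as in Lemma \ref{knapsack}.
For the first two we have $m=11$ and $s\in\{\pm1,\pm3\}$.
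For the third, $m\geq10$ is even and $s=\pm2$.
\end{proof}

\begin{lem}\label{signed}
Let $S$ be a symmetry of the cube $\Delta$.
Suppose that $\mu S=L\mu$ for a linear map $L$ with $La_{i}=a_{j}$. Then $S=R^{j-i}$.
\end{lem}
\begin{proof}
Replacing $S$ by $R^{-j}SR^{i}$, we may assume that $i=j=0$.
We use the coordinates $(\xi/8,\eta/8,\zeta/5)$ on $\R^{3}$, in which $a_{0}=(3,1,2)$.
The images under $\mu$ of the standard basis vectors and their negatives are pairwise distinct.
They are the points $\pm1,\ldots,\pm q$ of the first two axes and the points $\pm1,\ldots,\pm r$ of the third.
The map $L$ permutes these points, so it is a signed permutation matrix.
Since it fixes $(3,1,2)$, it is the identity. Hence $S$ fixes every standard basis vector.
\end{proof}

\subsection{The facets of the tile}
Let $G$ be a face of $\Delta$ of codimension at most three.
Then $\mu$ maps $\aff G$ onto $\R^{3}$, and each $a_{i}$ is the image of a relative interior point of $G$.
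Indeed, in a group of $n\geq19$ coordinates the fixed ones contribute at most $3n$ to $|\sigma|$,
while the weights of the free ones add up to at least $n(n+1)/2-3n>3n+3$.
Every non-empty face $E$ of $C_{0}$ contains some $z_{i}$. It follows that
\begin{equation}\label{faces}
\{(x,y)\in\R\times G\mid(x,\mu(y))\in E\}
\end{equation}
is a non-empty face of $K$ whose codimension is the sum of the codimensions of $E$ and $G$.

Thus the facets of $K$ are the eight {\it inner facets} $F_{k}:=K\cap K_{k}$, $1\leq|k|\leq4$,
and the $2d-2$ {\it walls} $M_{G}:=K\cap(\R\times G)$, where $G$ is a facet of $\Delta$.
Two walls are disjoint only if they belong to opposite facets.
For $0\leq i\leq4$ we set
\[ Z_{i}:=\bigcap_{i-4\leq k\leq i,\ k\neq0}F_{k}. \]
Proposition \ref{cell} (2) gives the following properties.
\begin{itemize}
\item No point lies in more than four inner facets, and $F_{k}$ meets $F_{l}$ if and only if $|k-l|\leq4$.
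\item The $Z_{i}$ are the minimal faces of $K$ among those contained in no wall.
The facet $F_{k}$ contains $5-|k|$ of them.
\item The face $Z_{i}$ has a point over a vertex $y$ of $\Delta$ if and only if $y\in Y(\Delta,a_{i})$.
\end{itemize}

\begin{prop}\label{rigid}
Every combinatorial equivalence from a wall $M_{G}$ to a facet of $K$ is the identity of $M_{G}$.
\end{prop}
\begin{proof}
To a polytope we attach the graph whose nodes are its facets, two nodes being joined when they are disjoint.
We read off this graph for the facets of $K$ from (\ref{faces}).

The graph of $M_{G}$ has $d-2$ components with two nodes, one for each pair of opposite facets of $\Delta$ other than $\pm G$.
Its remaining nodes are the eight faces $M_{G}\cap F_{k}$, and the nodes $k$ and $l$ are joined when $|k-l|>4$.
They form a connected bipartite graph, with the positive indices on one side and the negative ones on the other,
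in which the node $k$ has degree $|k|$.
So its only automorphisms are $k\mapsto\pm k$.
In the graph of an inner facet, the intersections with the walls form components with two nodes,
and there are at most seven other nodes.

Let $\theta$ be an equivalence as in the statement. By the above, its target is a wall $M_{G'}$,
and it sends $M_{G}\cap F_{k}$ to $M_{G'}\cap F_{\varepsilon k}$ for a fixed sign $\varepsilon$.
It also respects the components with two nodes.
Hence there is a symmetry $S$ of $\Delta$ with $SG=G'$ such that
$\theta(M_{G}\cap M_{H})=M_{G'}\cap M_{SH}$ for all facets $H\neq\pm G$.

A vertex $y$ of $G$ lies in $Y(G,a_{i})$ if and only if $Z_{i}$ and the walls $M_{H}$ with $y\in H$ have a common point.
Therefore $S$ maps $Y(G,a_{i})$ onto $Y(G',a_{\varepsilon i})$.
The vectors $a_{0},a_{1},a_{2}$ form a basis of $\R^{3}$, and $a_{0}+a_{1}+a_{2}+a_{3}=0$.
So the $a_{i}$ span $\R^{3}$ affinely, and there is a linear map $L$ with $La_{i}=a_{\varepsilon i}$ for all $i$.
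The linear map $\mu S-L\mu$ vanishes on the four sets $Y(G,a_{i})$.
By Corollary \ref{span} it vanishes on the hyperplane $\aff G$.
This hyperplane misses the origin, so $\mu S=L\mu$.
Since $La_{0}=a_{0}$, Lemma \ref{signed} gives $S=1$. Then $G'=G$, $L=1$ and $\varepsilon=1$.
Thus $\theta$ fixes every facet of $M_{G}$, and it is the identity.
\end{proof}

\subsection{Comparison with Dirichlet stereohedra}

\begin{thm}\label{polytope}
For every $d\geq62$, the stereohedron $K$ is not combinatorially equivalent to any Dirichlet stereohedron.
\end{thm}
\begin{proof}
Suppose that $K$ is equivalent to the tile $K'$ of a site $p$ in the Dirichlet tiling of an orbit $\Gamma'p$.
We denote by $F'$ the face of $K'$ which corresponds to a face $F$ of $K$.

First, we show that the walls of $K'$ lie in mirrors.
By Proposition \ref{rigid}, an isometry of $K'$ fixes every wall pointwise, so it is the identity.
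Thus $\Gamma'$ is simply transitive on the tiles.
Each facet $F'$ equals $K'\cap\gamma K'$ for a unique $\gamma\in\Gamma'$.
The vector $\gamma p-p$ is an outer normal of $F'$, and $\gamma^{-1}F'$ is again a facet of $K'$.
If $F'$ is a wall, Proposition \ref{rigid} shows that $\gamma$ fixes its vertices.
Then $\gamma$ is the reflection in $\aff F'$.

Second, we determine the chamber $\Omega$ of $\Gamma'$ which contains $K'$.
It exists, and it is a union of tiles, because no mirror meets the interior of a tile.
An element $\gamma\in\Gamma'$ preserves $\Omega$ if and only if $\gamma K'\subset\Omega$.
By (F2) and Lemma \ref{obtuse}, $\Omega$ has at most $2d$ facets, and $2d-2$ of them contain the walls of $K'$.
So at least six inner facets of $K'$ are shared with other tiles in $\Omega$.
If $\Omega$ had vertices, their barycenter would be fixed by the stabilizer of $\Omega$.
It lies in some tile in $\Omega$, so it would lie in all of them, and hence in six inner facets of $K'$.
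This is impossible.

Therefore $\Omega$ contains a line, and the normals of its facets lie in a hyperplane.
By Lemma \ref{obtuse}, $\Omega$ has exactly $2d-2$ facets and is the orthogonal product of a line and a box.
Parallel facets of $\Omega$ contain disjoint walls.
So we can choose affine coordinates in which
\[ \Omega=\R\times\Delta,\qquad M_{G}'=K'\cap(\R\times G), \]
and the inner product has the form $xx'+\langle y,y'\rangle$.
Then the following holds, since both conditions are expressed by intersections with walls.
\begin{itemize}
\item[$(*)$] A face $F$ of $K$ has a point over a vertex $y$ of $\Delta$ if and only if $F'$ has one.
\end{itemize}

Third, we determine the neighbors of $K'$ across $F_{\pm3}'$ and $F_{\pm4}'$.
Write $F_{k}'=K'\cap\gamma_{k}K'$. No inner facet lies in the boundary of $\Omega$, so $\gamma_{k}$ preserves $\Omega$.
Thus
\[ \gamma_{k}(x,y)=(\pm x+b_{k},S_{k}y) \]
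for a symmetry $S_{k}$ of $\Delta$ which preserves $\langle\ ,\ \rangle$.
The map $\gamma_{k}^{-1}$ carries $F_{k}'$ onto an inner facet $F_{l}'$,
and it carries the faces $Z_{i}'$ in $F_{k}'$ onto those in $F_{l}'$.
Counting them, we get $l=\pm k$.
If $\gamma_{k}^{-1}Z_{i}'=Z_{j}'$, then $S_{k}$ maps $Y(\Delta,a_{j})$ onto $Y(\Delta,a_{i})$ by $(*)$.
By Corollary \ref{span} it maps $\mu^{-1}(a_{j})$ onto $\mu^{-1}(a_{i})$.
In particular it preserves the kernel of $\mu$, and Lemma \ref{signed} gives
\begin{equation}\label{Sk}
S_{k}=R^{i-j}.
\end{equation}
Note also that if $S_{k}=1$, then $\gamma_{k}$ is a translation along the first factor,
since otherwise it would be a reflection whose mirror cuts $\Omega$.
In this case $x$ is constant on $F_{k}'$.

The facet $F_{4}'$ contains only $Z_{4}'$, and $F_{-4}'$ contains only $Z_{0}'$.
By (\ref{Sk}) we have $S_{4}=1$. Hence $\gamma_{4}$ is the translation by $(b,0)$ for some $b\neq0$.
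Its inverse cannot map $F_{4}'$ to itself, so it maps $F_{4}'$ to $F_{-4}'$, and $\gamma_{-4}=\gamma_{4}^{-1}$.

The facet $F_{3}'$ contains $Z_{3}',Z_{4}'$, and $F_{-3}'$ contains $Z_{0}',Z_{1}'$.
By (\ref{Sk}), $\gamma_{3}^{-1}$ shifts both indices by the same amount modulo $4$.
So either $S_{3}=1$, or $S_{3}=R^{3}$ and $\gamma_{3}^{-1}F_{3}'=F_{-3}'$.
In the first case $K'$ would have three parallel facets.
Hence $S_{3}=R^{3}$ and $\gamma_{-3}=\gamma_{3}^{-1}$.
For $y\in Y(\Delta,a_{0})$, the line $\R\times\{y\}$ meets $Z_{4}'$ and $Z_{0}'$ by $(*)$,
so it meets the two disjoint facets $F_{3}'$ and $F_{-3}'$.
Therefore the first coordinates of the outer normals $\gamma_{3}p-p$ and $\gamma_{3}^{-1}p-p$
are non-zero and have opposite signs.
If $\gamma_{3}$ reversed the first factor, they would be equal.
Thus $\gamma_{3}(x,y)=(x+c,R^{3}y)$ for some $c$.

Finally, write $p=(x_{0},y_{0})$ and put, as before,
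\[ U(y):=2\langle y-R^{-1}y,\,y_{0}\rangle,\qquad V(y):=2\langle y-Ry,\,y_{0}\rangle=U(-Ry). \]
We apply Lemma \ref{bisector} to the sites $p,\gamma_{4}p,\gamma_{3}p$
and to the sites $p,\gamma_{4}^{-1}p,\gamma_{3}^{-1}p$.
It shows that
\[ F_{4}'\cap F_{3}'=F_{4}'\cap\{V=c(b-c)\},\qquad F_{-4}'\cap F_{-3}'=F_{-4}'\cap\{U=c(b-c)\}. \]

Let $a':=(24,24,10)$. At this point $(t_{1},t_{2},t_{3})=(34,48,34)$.
By Proposition \ref{cell} (3), the face $E_{-4}\cap E_{-3}$ has points over $a_{0}$ and over $a'$.
By $(*)$, the function $U$ takes the value $c(b-c)$ on $Y(\Delta,a_{0})$ and on $Y(\Delta,a')$.
By Corollary \ref{span}, it takes this value on the whole preimage under $\mu$ of the line
$\{(24,\eta,10)\mid\eta\in\R\}$.

Now choose $y\in Y(\Delta,a')$. Then $\mu(-Ry)=-Ja'=(24,-24,10)$ lies on this line. Hence
\[ V(y)=U(-Ry)=c(b-c). \]
The facet $F_{4}$ has a point over $y$ by Proposition \ref{cell} (3).
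So $F_{4}'$ has a point over $y$, and this point lies in $F_{3}'$.
By $(*)$, the face $F_{4}\cap F_{3}$ has a point over $y$.
But $t_{3}=18$ on $E_{4}\cap E_{3}$, whereas $t_{3}(a')=34$. This is a contradiction.
\end{proof}

\begin{rmk}
The bound $62$ comes from Lemma \ref{knapsack}, and we have not tried to optimize it.
Our method cannot reach $d=3$ in Theorem \ref{polytope}, because a polygon always has
non-trivial combinatorial automorphisms and so Proposition \ref{rigid} has no analogue there.
\end{rmk}

\end{document}
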